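\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\avereps{\overline{\varepsilon}}
\def\cO{{\cal O}}
\def\cB{{\cal B}}
\def\cN{{\cal N}}
\def\cF{{\cal F}}
\def\nrm#1{[\![#1]\!]}
\def\head#1{\medskip\noindent{\it #1}}

\begin{document}

\title{The molten phase of random RNA beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random RNA is believed to pass from a molten to a glassy state on cooling.
The stability of the molten phase has so far rested on replica calculations,
perturbative field theory and numerics. We prove it for independent Gaussian
pairing energies. At any sufficiently high fixed temperature, the quenched
average of $\ln Z$ for $N$ bases is an extensive term minus $\frac32\ln N$
plus a constant, up to an error that vanishes as a power of $N$. The pinching
free energy has bounded fluctuations, and the pairing probability has the
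homopolymer exponent. We then prove that these asymptotics fail at low
temperature in the same model, so that the glass temperature is positive and
finite.
\end{abstract}

\maketitle

\noindent{\it Introduction:}
A single strand of RNA folds by pairing its own bases. The resulting
secondary structure is planar, which makes random RNA one of the simplest
frustrated heteropolymers. If all pairs are equally favorable, the molecule
is ``molten'': its partition function carries a universal factor $N^{-3/2}$,
as de Gennes showed~\cite{dege}. With random energies, simulations show glassy
behavior at low temperature~\cite{higgs,pagnani,kmm}.

Bundschuh and Hwa~\cite{bh1,bh2} argued that a transition at finite
temperature separates these regimes. They solved the two-replica problem for
Gaussian energies and found weak disorder to be irrelevant at lowest order.
For a different model, with four-letter sequences, they showed that rare
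complementary segments contradict molten behavior at low temperature.
L\"assig and Wiese~\cite{lw} then built a field theory of the transition.
David and Wiese~\cite{dw} showed it to be renormalizable to all orders and
computed its exponents to two loops. Numerical studies have located the
transition and characterized both phases~\cite{huitang,mg,bwb}.

The analytical case for the molten phase thus remains perturbative, and we
know of no proof that it survives at any nonzero disorder strength. There are
two obstacles. First, two replicas share a finite density of short pairs, so
$\overline{Z^2}/\overline{Z}^2$ grows exponentially at every temperature. The
usual proofs of disorder irrelevance~\cite{second}, which compare $Z$ with its
average, do not apply. Second, a long molecule contains regions of
arbitrarily strong disorder, which an expansion in the disorder does not
control.

Here, we overcome both obstacles and obtain the quenched asymptotics down to
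the constant term. We compare $Z$ with a {\em random} reference, the partition
function of an open chain in the same disorder. A stopping-time argument
controls the rare regions. We then turn the low temperature argument of
Ref.~\cite{bh1} into an unconditional inequality for the Gaussian model.

\head{Model:}
A secondary structure $S$ is a set of disjoint, non-crossing pairs $(i,j)$
with $1\le i<j\le N$. Its energy is $\sum_{(i,j)\in S}\varepsilon_{i,j}$. As in
Refs.~\cite{bh1,lw,dw,bwb}, the $\varepsilon_{i,j}$ are independent Gaussians
of mean $\avereps$ and variance $D>0$. An overline denotes the disorder
average. With $\beta=1/k_BT$ we write
\begin{equation}
e^{-\beta\varepsilon_{i,j}}=q(1+\xi_{i,j}),\qquad
1+\xi_{i,j}=e^{\sigma g_{i,j}-\sigma^2/2},\qquad \sigma=\beta\sqrt D,
\end{equation}
where the $g_{i,j}$ are standard Gaussians and
$q=e^{-\beta\avereps+\sigma^2/2}$. We also put $s=\sqrt q$ and
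$\lambda=1+2s$.

Let $Z_J$ be the partition function of an interval $J$, with
$Z_\emptyset=1$. Let $Z(N)=Z_{[1,N]}$ and $\Phi(N)=\overline{\ln Z(N)}$. Since
$\Phi$ is superadditive, the free energy per base $f$ exists and
\begin{equation}
\varphi\equiv-\beta f=\lim_{N\to\infty}\Phi(N)/N=\sup_N\Phi(N)/N .
\end{equation}
We denote the thermal probability of the pair $(i,j)$ by $p_{i,j}$. For even
$N$, the pinching free energy~\cite{bh2} is
$\Delta F=-k_BT\ln p_{1,N/2+1}$. Its average is
\begin{equation}\label{pinchdef}
\beta\overline{\Delta F}=\Phi(N)-2\Phi(N/2-1)+\beta\avereps .
\end{equation}

\head{The molten phase:}
Without disorder one has $Z(N)\simeq a_0\lambda^NN^{-3/2}$ with
$a_0=(\lambda/s)^{3/2}/2\sqrt\pi$~\cite{dege,bh2}. Our main result is that
this form survives quenched averaging. There are a temperature $T_0<\infty$
and a universal $c>0$ such that, for every $T>T_0$,
\begin{equation}\label{molten}
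\overline{\ln Z(N)}=-\beta fN-\tfrac32\ln N+\ln a+O(N^{-c}),
\end{equation}
with an amplitude $a>0$ given in Eq.~(\ref{local}). By Eq.~(\ref{pinchdef}),
\begin{equation}\label{pinch}
\beta\overline{\Delta F}=\tfrac32\ln N+\beta(\avereps-2f)-\ln(8a)+O(N^{-c}).
\end{equation}
Moreover, the variance of $\Delta F$ stays bounded as $N\to\infty$. Hui and
Tang~\cite{huitang} observed this numerically for another energy distribution.

We also show that for each $n\ge1$ there is a $T_n<\infty$ above which
\begin{equation}\label{moments}
\overline{p_{i,j}^{\,n}}\asymp
\left[\frac{(j-i)(N-j+i)}{N}\right]^{-3n/2}.
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive
constants independent of $i$, $j$ and $N$. The cases $n=1,2$ give the contact
exponent $3/2$ and the overlap exponent $3$ expected in
Refs.~\cite{lw,dw,bwb}. Summing the case $n=1$ over the pairs that span the
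midpoint gives a mean height $\asymp N^{1/2}$.

\head{High temperature behavior:}
We may assume $\frac12\le s\le2$, since $s\to1$ as $T\to\infty$. Let
$\|X\|_r=(\overline{|X|^r})^{1/r}$. Constants $C$ may depend on $r$, but not
on $\sigma$, $s$ or any length. We write $X=\cO(x)$ if for every $r<\infty$
there is a $\sigma_r>0$ such that $\|X\|_r\le Cx$ for $\sigma\le\sigma_r$,
uniformly in all other parameters. By H\"older's inequality such estimates can
be added and multiplied, and
\begin{equation}\label{interp}
\|XY\|_r\le C\|X\|_r^{7/8}\qquad\mbox{if }X=\cO(1),\ Y=\cO(1).
\end{equation}
Each final statement needs only finitely many moments, and so holds above a
finite temperature. We write $IJ$ for the union of adjacent intervals, and
$J_{<k}$, $J_{>k}$ for the parts of $J$ on either side of a site $k$.

\head{(a) Open chains.}
Give each site of $J$ a letter $+$, $-$ or $0$. Reading from the left, match
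each $-$ with the most recent unmatched $+$, if there is one. The weight of a
word is a factor $s$ for each nonzero letter, times a factor $1+\xi_{k,l}$ for
each matched pair. Words with no unmatched nonzero letter are the secondary
structures, in the height representation of Ref.~\cite{bh2}. Let $h$ be the
number of $+$ minus the number of $-$. For $0\le\theta\le\pi$ define
\begin{equation}
P_J(\theta)=\sum_{\rm words}({\rm weight})\,e^{ih\theta},\qquad
P_J=P_J(0),\qquad \chi_J=P_J(\theta)/P_J .
\end{equation}
Then $|\chi_J|\le1$, $P_J\ge1$ and $\overline{P_J}=\lambda^{|J|}$. The quantity
$P_J$ is our reference partition function.

In any word the unmatched $-$ precede the unmatched $+$. All such sign
patterns on the same sites have the same weight. Hence
$P_J(\theta)=\sum_bZ_J^{[b]}\sin[(b+1)\theta]/\sin\theta$, where $Z_J^{[b]}$ is
the weight of the words with $b$ unmatched letters, all of one prescribed
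sign. With $d\rho=\frac2\pi\sin^2\theta\,d\theta$, orthogonality gives
\begin{equation}\label{R}
R_{I,J}\equiv\sum_bZ_I^{[b]}Z_J^{[b]}=\int P_I(\theta)P_J(\theta)\,d\rho,
\qquad R_{I,J}^2\le R_IR_J,
\end{equation}
where $R_J=R_{J,J}$.

Now expand the product of the factors $1+\xi$. Call a pair {\em marked} if it
supplies $\xi$, and fix the outermost marked pairs. The letters outside them
are unconstrained and carry no disorder. So $P_J(\theta)$ is a sum over
tilings of $J$ by single sites of weight $1+2s\cos\theta$ and by blocks
$[k,l]$ of weight $V_{k,l}=q\,\xi_{k,l}Z_{[k+1,l-1]}$. Sorting the tilings by
the block that covers a junction gives
\begin{equation}\label{junction}
P_{IJ}(\theta)=P_I(\theta)P_J(\theta)
+\sum_{k\in I,\,l\in J}P_{I_{<k}}(\theta)V_{k,l}P_{J_{>l}}(\theta).
\end{equation}
Telescoping the difference $P_J-P_J(\theta)$ over the single sites gives, for
$\chi_n=\chi_{[1,n]}$,
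\begin{equation}\label{resolvent}
\chi_n=1-t\sum_{k=1}^n\chi_{k-1}\,\kappa_k^{[1,n]},\qquad
\kappa_k^J=\frac{\lambda P_{J_{<k}}P_{J_{>k}}}{P_J},\qquad
t=\frac{2s(1-\cos\theta)}{\lambda}.
\end{equation}
Note that $\theta^2/\pi^2\le t\le8/5$, and so $|1-t|\le e^{-t/4}$.

We will twice need a stability property of this recursion. Suppose
$\chi_n=1-\mu\sum_{k=1}^n\chi_{k-1}+e_n$ with $0\le\mu\le8/5$. Then
$\chi_n-(1-\mu)^n=e_n-\mu\sum_{k<n}(1-\mu)^{n-1-k}e_k$, and therefore
\begin{equation}\label{stable}
\|\chi_n-(1-\mu)^n\|_r\le5\max_{k\le n}\|e_k\|_r .
\end{equation}

The effect of joining two chains is measured by
$K_{I,J}=P_{IJ}/(P_IP_J)$. To control it we allow an arbitrary frozen past. A
{\em stack} $\tau$ is a finite decreasing list $\tau_1,\tau_2,\ldots$ of sites
to the left of $J$. Define $P_J^\tau$ like $P_J$, except that the $b$th
unmatched $-$, at site $l$, gets an extra factor $1+\xi_{\tau_b,l}$ whenever
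$\tau_b$ exists. Put $W_J^\tau=P_J^\tau/P_J$. For a probability distribution
$\nu$ on stacks, let $P_J^\nu=\sum_\tau\nu(\tau)P_J^\tau$.

Let $\cF_k$ be the information in all $\xi_{i,j}$ with $j\le k$, and let $I$
end at $k$. Sorting the words on $I$ by the stack they leave, we find
\begin{equation}\label{markov}
P^\nu_{IJ}=P^\nu_I\,P_J^{\nu'} .
\end{equation}
Here $\nu'$ is determined by $\cF_k$ and does not depend on $J$, while each
$P_J^\tau$ is independent of $\cF_k$. In particular, $K_{I,J}$ is such a
mixture of the $W_J^\tau$. By Jensen's inequality it inherits their moment
bounds, and its inverse inherits those of their inverses.

Fix $r\ge2$. If $X$ depends only on the energies inside $J$, set
$\nrm{X}=\sup_\tau\|X/P_J^\tau\|_r$. Suppose that deleting $m$ sites cuts $J$
into pieces $J_0,\ldots,J_m$, and that $X_i$ depends only on the energies
inside $J_i$. Then
\begin{equation}\label{submult}
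\nrm{X_0\cdots X_m}\le\nrm{X_0}\cdots\nrm{X_m},
\end{equation}
where each norm refers to its own interval. To see this, note that appending a
site can only increase $P^\tau$. Then apply Eq.~(\ref{markov}) and the
convexity of $x^{-r}$ to one piece at a time, starting from the right.

\head{(b) Pairs that cross a junction.}
We use the following inequality~\cite{rio}: if $r\ge2$ and $Y$ has zero mean
given $X$, then $\|X+Y\|_r^2\le\|X\|_r^2+(r-1)\|Y\|_r^2$. Applied to one
variable at a time, it bounds any multilinear polynomial in the $\xi$:
\begin{equation}\label{hyper}
\Big\|\sum_{\cal A}c_{\cal A}\prod_{e\in{\cal A}}\xi_e\Big\|_r^2
\le\sum_{\cal A}\big[(r-1)\|\xi\|_r^2\big]^{|{\cal A}|}c_{\cal A}^2 .
\end{equation}
Put $\eta=\sqrt\sigma$. Since $\|\xi\|_r\le C\sigma$, we may assume
$16(r-1)\|\xi\|_r^2\le\eta^2\le1$. Define
\begin{equation}
Q_J=\sum_{m\ge0}\eta^m\sum_{l_1<\cdots<l_m}R_{J_0}\cdots R_{J_m},
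\end{equation}
where deleting the sites $l_i\in J$ leaves the pieces $J_i$.

In $Z_{IJ}$, mark only pairs that join $I$ to $J$. This is analogous to the
sum over common bonds in Ref.~\cite{bh1}. The marked pairs are nested, with
ends $k_m<\cdots<k_1$ in $I$ and $l_1<\cdots<l_m$ in $J$. Numbering the pieces
outward from the junction, we have
\begin{equation}\label{chain}
Z_{IJ}=\sum_{m\ge0}\sum_{\{k_i,l_i\}}\ \prod_{i=1}^mq\,\xi_{k_i,l_i}
\prod_{i=0}^mR_{I_i,J_i}.
\end{equation}
Let $\|\cdot\|_{r|}$ be the norm conditional on the energies inside $I$ and
inside $J$. Equations~(\ref{R}) and (\ref{hyper}) give
$\|Z_{IJ}\|_{r|}^2\le Q_IQ_J$.

Next let $u_*$ and $u_k$ ($k\in I$) depend only on the energies inside $I$,
and $v_*$ and $v_l$ ($l\in J$) only on those inside $J$. Define the bilinear
form
\begin{equation}\label{Bdef}
\cB[u,v]=u_*v_*+\sum_{k,l}u_k\,
\frac{P_{I_{<k}}V_{k,l}P_{J_{>l}}}{P_IP_J}\,v_l .
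\end{equation}
Thus $\cB[1,1]=K_{I,J}$. Insert Eq.~(\ref{chain}) into each $V_{k,l}$.
Different $(k,l)$ produce different monomials, so the same estimate gives
\begin{equation}\label{B}
\|\cB[u,v]\|_{r|}^2\le\cN_I[u]\,\cN_J[v],\qquad
\cN_I[u]=u_*^2+\eta\sum_{k\in I}u_k^2\,
\frac{P_{I_{<k}}^2Q_{I_{>k}}}{P_I^2}.
\end{equation}
The factor $\cN_J[v]$ is the mirror image of $\cN_I[u]$, and the two are
independent.

Finally, in $P_J^\tau$ mark only pairs that join the stack to $J$. A monomial
with marks at $l_1<\cdots<l_m$ has coefficient
$s^mZ_{J_0}^{[b_0]}\cdots Z_{J_{m-1}}^{[b_{m-1}]}P_{J_m}$, where the $b_i$
count the stack entries skipped before each mark. Distinct monomials are
orthogonal. Summing over the $b_i$, we get
\begin{equation}\label{varW}
\|W_J^\tau-1\|_2^2\le\eta\sum_{l\in J}
\overline{Q_{J_{<l}}P_{J_{>l}}^2/P_J^2}.
\end{equation}

\head{(c) Bounds on all length scales.}
We claim that for each $r\ge2$ and small enough $\sigma$, for all $J$, $\tau$
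and $\theta$,
\begin{gather}
\|(W_J^\tau)^{\pm1}\|_{32r}\le2,\qquad \|W_J^\tau-1\|_2^2\le C\eta,\label{W}\\
\nrm{P_J(\theta)}^2\le A(1+t|J|)^{-7/4},\qquad
\nrm{Q_J^{1/2}}^2\le C(|J|+1)^{-3/2},\label{decay}
\end{gather}
with $A=1+8\sup_{z\ge0}(1+z)^{7/4}e^{-z/2}$. The proof is an induction on $n$.
Its hypothesis is
\begin{equation}\label{hyp}
\|W_J^\tau-1\|_1\le\delta\quad\mbox{for all $\tau$ and all }|J|\le n,
\end{equation}
which is trivial for $n=0$. We will choose a large number $z_0$, then a small
$\delta$, then $\sigma_r$, all independent of $n$.

The first step is to upgrade Eq.~(\ref{hyp}) to high moments. We use the
stopping-time argument of John and Nirenberg~\cite{jn}. Related arguments were
applied to directed polymers in Ref.~\cite{junk}. For two stack distributions,
let
\[
Y_j=32r\ln\big(P^\nu_{[1,j]}/P^{\nu'}_{[1,j]}\big),\qquad j\le n .
\]
By Eq.~(\ref{markov}), given $\cF_k$ the increments $Y_{k+j}-Y_k$ form a
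process of the same kind. Equation~(\ref{hyp}) and Markov's inequality give
$\Pr(|Y_j|>\frac12)\le\delta'\equiv512r\delta$, and we take
$\delta'\le\frac12$. Let $j_*$ be the first $j$ with $|Y_j|>1$. Restarting the
process at $j_*$ shows that
$(1-\delta')\Pr(j_*\le n)\le\Pr(|Y_n|>\frac12)$. Hence
$\Pr(j_*\le n)\le2\delta'$.

We must also bound the overshoot at $j_*$. Condition on $\cF_{j-1}$ and let
$d=|Y_j-Y_{j-1}|$. A single step multiplies $P^\nu$ by $1+s$ plus $s$ times a
convex combination of $1$ and the $1+\xi_{i,j}$. So $d$ is a Lipschitz
function of the $g_{i,j}$, with constant $64r\sigma$. Let $X$ be the
conditional mean of $e^{d-2}{\bf 1}_{d>2}$, and let $\psi=e^{(d-2)_+/2}-1$.
Since $\psi$ vanishes with probability at least $\frac12$, the Gaussian
Poincar\'e inequality gives
\[
\|\psi\|_2^2\le2\,{\rm Var}\,\psi\le\tfrac12(64r\sigma)^2X\le X/4
\]
for small $\sigma$. Together with $\sqrt X\le\|\psi\|_2+\Pr(d>2)^{1/2}$, this
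yields $X\le4\Pr(d>2)$. If $j_*\ge j$, a jump $d>2$ forces $j_*=j$. Summing
over $j$, we obtain
\[
\overline{e^{|Y_{j_*}|}{\bf 1}_{j_*\le n}}\le4e^3\Pr(j_*\le n)\le8e^3\delta' .
\]
Let ${\cal M}$ be the supremum of $\overline{e^{|Y_j|}}$ over $\nu$, $\nu'$ and
$j\le n$. It is finite, because each step has a uniformly bounded exponential
moment. Restarting at $j_*$ once more gives
${\cal M}\le e+8e^3\delta'{\cal M}$, so ${\cal M}\le2e$ for small $\delta$.
This proves the first bound in Eq.~(\ref{W}) for $|J|\le n$.

The second step is to prove Eq.~(\ref{decay}) for $|J|=m\le n$, by induction
on $m$. Write $x_m=\nrm{P_J(\theta)}^2$. The bound on $Q$ follows from the
bounds on $x_0,\ldots,x_m$. Indeed, Eq.~(\ref{R}) gives
$\nrm{R_J^{1/2}}^2\le\int x_m\,d\rho\le C(m+1)^{-3/2}$. Also
\begin{equation}\label{conv}
\sum_{i+j=m-1}(i+1)^{-3/2}(j+1)^{-3/2}\le15\,(m+1)^{-3/2}.
\end{equation}
By Eq.~(\ref{submult}) and the triangle inequality in $L^{r/2}$, the series
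for $Q_J$ is thus bounded by a convergent geometric series once $\eta$ is
small.

To bound $x_m$, suppose first that $tm\le z_0$. Each $1/\kappa_k^J$ is a
product of two factors $K$. So Eq.~(\ref{hyp}), the first step and the
Cauchy--Schwarz inequality give $\|\kappa_k^J-1\|_1\le C\delta^{1/2}$.
Equations~(\ref{resolvent}) and (\ref{stable}) then give
$\|\chi_m-(1-t)^m\|_1\le Cz_0\delta^{1/2}$. This difference is bounded by $2$,
so its $L^{2r}$ norm also tends to zero with $\delta$. For small enough
$\delta$,
\[
x_m\le4\|\chi_m\|_{2r}^2\le8e^{-tm/2}+(1+z_0)^{-7/4}\le A(1+tm)^{-7/4}.
\]

Suppose next that $tm>z_0$. Write the interval as $IJ$, with both parts of
length at least $m/3$. By Eq.~(\ref{junction}),
$\cB\equiv P_{IJ}(\theta)/(P_IP_J)$ has the form (\ref{Bdef}), with
$u_*=\chi_I$, $u_k=\chi_{I_{<k}}$ and their mirror images.
Equation~(\ref{submult}) and the bounds for shorter intervals give
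\[
\|\cN_I[u]\|_{r/2}\le x_{|I|}+C\sum_{i+j=|I|-1}x_i\,(j+1)^{-3/2}
\le\frac{C}{tm}.
\]
For the last inequality, split the sum at $i=|I|/2$ and use
$\sum_ix_i\le C/t$. The same holds for $\cN_J$, so $\|\cB\|_r\le C/(tm)$, with
$C$ independent of $z_0$ and $\delta$. Since $\chi_{IJ}=\cB/K_{I,J}$ has
modulus at most one,
\[
|P_{IJ}(\theta)|/P_{IJ}^\tau\le
|\cB|^{15/16}K_{I,J}^{-15/16}(W_{IJ}^\tau)^{-1}.
\]
H\"older's inequality with exponents $16r/15$, $32r$ and $32r$ now gives
$x_m\le C(tm)^{-15/8}$. As $15/8>7/4$, this is below $A(1+tm)^{-7/4}$ when
$z_0$ is large.

The last step is to take $|J|\le n+1$ in Eq.~(\ref{varW}). All pieces there
have length at most $n$, and $\nrm{P_{J_{>l}}}\le2$. So Eqs.~(\ref{submult})
and (\ref{decay}) give $\|W_J^\tau-1\|_2^2\le C\eta$. Choosing $\sigma_r$ so
that $C\eta\le\delta^2$ closes the induction and proves Eqs.~(\ref{W}) and
(\ref{decay}). In particular,
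\begin{equation}\label{tame}
K^{\pm1}=\cO(1),\qquad \chi_J=\cO\big((1+t|J|)^{-7/8}\big),\qquad
P_{I_{<k}}^2Q_{I_{>k}}/P_I^2=\cO(d_k^{-3/2}),
\end{equation}
where $d_k=|I_{>k}|+1$. The mirror image of the last bound holds as well.

\head{(d) Loss of memory.}
For three consecutive intervals $U$, $B$, $U'$ we show that
\begin{equation}\label{memory}
\Gamma(U,B,U')\equiv\frac{P_{UBU'}P_B}{P_{UB}P_{BU'}}
=\frac{K_{U,BU'}}{K_{U,B}}=\frac{K_{UB,U'}}{K_{B,U'}}
=1+\cO\big((|B|+1)^{-1/4}\big).
\end{equation}
Fix $r$, and let $\Delta(L)$ be the supremum of $\|\Gamma-1\|_r$ over all
triples with $|B|\ge L$. By Eq.~(\ref{W}) and interpolation between moments,
$\Delta(0)\to0$ as $\sigma\to0$.

For $L\ge2$, split $B=B_1B_2$ with $|B_1|,|B_2|\ge L/3$. Put $I=UB_1$ and
$J=B_2U'$. Take $u_*=1/K_{U,B_1}$, $u_k=1/K_{U,(B_1)_{<k}}$ for $k\in B_1$, and
$u_k=0$ for $k\in U$. Define $v$ as the mirror image. By
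Eq.~(\ref{junction}), multiplying $\cB[1,1]$, $\cB[u,1]$, $\cB[1,v]$ and
$\cB[u,v]$ by $P_IP_J$ gives $P_{UBU'}$, $P_UP_{BU'}$, $P_{UB}P_{U'}$ and
$P_UP_BP_{U'}$ respectively. Hence
\[
\Gamma-1=\frac{{\cal D}}{\cB[u,1]\,\cB[1,v]},\qquad
{\cal D}=\cB[1,1]\,\cB[u,v]-\cB[u,1]\,\cB[1,v].
\]
The denominator is a product of factors $K^{\pm1}$. The determinant ${\cal D}$
is unchanged if $u$ and $v$ are replaced by $\tilde u=u-u_*$ and
$\tilde v=v-v_*$. Using Eq.~(\ref{B}) with exponent $2r$, and then the
independence of the two sides, we get
\[
\|{\cal D}\|_r^2\le4\,\big\|\cN_I[1]\,\cN_I[\tilde u]\big\|_{r/2}\,
\big\|\cN_J[1]\,\cN_J[\tilde v]\big\|_{r/2}.
\]
If $d_k\le L/6$, then
$\tilde u_k=u_*[\Gamma(U,(B_1)_{<k},(B_1)_{\ge k})-1]$, and the middle interval
has length at least $L/6$. For the other $k$ we use $\tilde u_k=\cO(1)$. By
Eqs.~(\ref{interp}) and (\ref{tame}), each norm on the right is at most
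$C[\Delta(L/6)^{7/4}+L^{-1/2}]$. One more use of Eq.~(\ref{interp}) removes the
denominator. Since $\frac74\cdot\frac78>\frac32$,
\[
\Delta(L)\le C\big[\Delta(L/6)^{3/2}+L^{-1/4}\big]
\le\tfrac12\Delta(L/6)+CL^{-1/4}
\]
for small $\sigma$. As $6^{1/4}<2$, iteration proves Eq.~(\ref{memory}).

\head{(e) Diffusion of the height.}
Extending $J$ at one end divides $\kappa_k^J$ by a cross ratio $\Gamma$. So
$\kappa_k^J$ converges, as $J$ grows, to a stationary sequence $\kappa_k$. The
error is $\cO(L^{-1/4})$ when $J\supset[k-L,k+L]$. The mean $\overline\kappa$
tends to $1$ as $\sigma\to0$.

The variables $\kappa_k^{[k-L,k+L]}$ are independent within each residue class
of $k$ modulo $2L+1$. Applying the inequality of Ref.~\cite{rio} to each class
and choosing $L\simeq n^{2/3}$, we obtain
\[
\Sigma_n\equiv\sum_{k=1}^n(\kappa_k-\overline\kappa)
=\cO\big(nL^{-1/4}+\sqrt{nL}\big)=\cO(n^{5/6}).
\]
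Let $\tilde\chi_n=1-t\sum_{k=1}^n\chi_{k-1}\kappa_k$. By
Eq.~(\ref{resolvent}), $\chi_n-\tilde\chi_n=\cO(tn^{3/4})$. Also
$\tilde\chi_k-\tilde\chi_{k-1}=\cO(t)$. Summation by parts therefore gives
\[
\sum_{k=1}^n\chi_{k-1}(\kappa_k-\overline\kappa)
=\tilde\chi_n\Sigma_n-\sum_{k=1}^n(\tilde\chi_k-\tilde\chi_{k-1})\Sigma_k
+\cO(tn^{7/4})=\cO\big((1+tn)\,n^{5/6}\big).
\]
For $t\overline\kappa\le1$, Eq.~(\ref{stable}) with $\mu=t\overline\kappa$ now
shows that
\begin{equation}\label{clt}
\chi_n=(1-t\overline\kappa)^n+\cO\big((1+tn)^2n^{-1/6}\big).
\end{equation}

Let $|I|+|J|=n$, with both lengths at least $n/4$. In Eq.~(\ref{R}), use
Eq.~(\ref{clt}) for $n\theta^2\le z\equiv n^{1/25}$ and Eq.~(\ref{tame}) for
larger $\theta$. Relative to $n^{-3/2}$, the two errors are
$\cO(z^{7/2}n^{-1/6})$ and $\cO(z^{-1/4})$. Since
$t=s\theta^2/\lambda+O(\theta^4)$, the leading term is a Gaussian integral:
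\begin{equation}\label{local}
\frac{R_{I,J}}{P_IP_J}=n^{-3/2}\big[a+\cO(n^{-1/100})\big],\qquad
a=\frac1{2\sqrt\pi}\Big(\frac{\lambda}{s\overline\kappa}\Big)^{3/2}.
\end{equation}

\head{(f) Closing the chain.}
Split $[1,N]=IJ$ at its midpoint. Let $K'=K_{J,I}$ be the junction factor
obtained by reading $J$ before $I$, every pair keeping its energy. It has the
law of an ordinary $K$. We show that, with $c=1/2000$,
\begin{equation}\label{sample}
Z(N)=a\,N^{-3/2}P_{[1,N]}\,K'\,\Theta_N,\qquad \Theta_N=1+\cO(N^{-c}).
\end{equation}
We may take $N$ large. Put $L=\lceil N^{1/500}\rceil$. Call a marked pair in
Eq.~(\ref{chain}) {\em inner} if both its ends are among the $L$ sites on
either side of the midpoint. Call it {\em outer} if they are among the first
$L$ and the last $L$ sites of the chain.

We first discard the terms that contain any other marked pair. Divide their
sum by $P_IP_J$. By Eqs.~(\ref{hyper}) and (\ref{submult}), its squared $L^r$
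norm is at most the sum over these terms of
\[
\eta^{2m}\prod_{i=0}^mC\,(|I_i|+1)^{-3/2}(|J_i|+1)^{-3/2}.
\]
By Eq.~(\ref{conv}), the unrestricted sum is at most $CN^{-3}$. The terms with
a marked site farther than $L$ from both ends of its half contribute at most
$CN^{-3}L^{-1/2}$.

In every other discarded term, each half has exactly one long piece, and the
two long pieces have different indices. So some factor $R_{I_i,J_i}$ has
$|I_i|\ge N/4$ and $|J_i|\le L$. For this factor we use
$R_{I_i,J_i}\le P_{J_i}\int|P_{I_i}(\theta)|\,d\rho$ instead of
Eq.~(\ref{R}). By Eq.~(\ref{decay}), the integral has norm $\nrm{\cdot}$ at
most $CN^{-7/8}$. This improves the bound on the term by a factor
$CN^{-1/4}L^{3/2}\le CL^{-1/2}$. Altogether, the discarded terms are
$P_IP_J\,\cO(N^{-3/2}L^{-1/4})$.

Group the remaining terms by the outermost inner pair $(k,l)$ and the
innermost outer pair $(k',l')$. Each group sums to
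$V_{k,l}\,R_{I',J'}\,V'_{l',k'}$. Here $I'=[k'+1,k-1]$, $J'=[l+1,l'-1]$, and
$V'$ is the block weight in the order $JI$. If either pair is absent, its
block weight is replaced by $1$, and $I'$ and $J'$ extend to the
corresponding ends of the halves.

Now apply Eq.~(\ref{local}) to $R_{I',J'}$. By Eq.~(\ref{memory}),
$P_{I'}=[1+\cO(N^{-1/4})]P_{I_{<k}}P_{I_{>k'}}/P_I$, and likewise for $J'$.
Divided by $P_IP_J$, the group becomes
\[
\frac{P_{I_{<k}}V_{k,l}P_{J_{>l}}}{P_IP_J}\cdot
\frac{P_{J_{<l'}}V'_{l',k'}P_{I_{>k'}}}{P_IP_J}\cdot
N^{-3/2}\big[a+\cO(N^{-1/100})\big],
\]
where a fraction is $1$ if its pair is absent. By Eqs.~(\ref{B}) and
(\ref{tame}), each fraction is $\cO(1)$. By the same equations, the two
fractions sum over their ranges to $K_{I,J}+\cO(L^{-1/4})$ and
$K'+\cO(L^{-1/4})$. There are $(L^2+1)^2$ groups, so
\[
\frac{Z(N)}{P_IP_J}=N^{-3/2}\big[aK_{I,J}K'
+\cO(L^4N^{-1/100}+L^{-1/4})\big].
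\]
This is Eq.~(\ref{sample}).

\head{(g) Quenched averages.}
Equation~(\ref{sample}) gives $\Pr(\Theta_N<\frac12)\le CN^{-cr}$, where $r$
is as large as we wish if $\sigma$ is small enough. On this event, $Z(N)\ge1$
implies $|\ln\Theta_N|\le\ln P_{[1,N]}+|\ln(aK')|$. The right side is
$\cO(N)$, since $P_{[1,N]}\ge1$ has mean $\lambda^N$. Hence
$\ln\Theta_N=\cO(N^{-c})$.

By Eq.~(\ref{memory}), $\overline{\ln K_{I,J}}$ tends to a limit $k_\infty$,
with error $O(\min(|I|,|J|)^{-1/4})$. The sequence
$y_n=\overline{\ln P_{[1,n]}}+k_\infty$ thus satisfies
$|y_{n+m}-y_n-y_m|\le C\min(n,m)^{-1/4}$. So $y_n/n$ has a limit. Summing over
successive doublings of $n$ shows that $y_n$ differs from $n$ times this limit
by $O(n^{-1/4})$. Averaging the logarithm of Eq.~(\ref{sample}) gives
$\Phi(N)=y_N-\frac32\ln N+\ln a+O(N^{-c})$. The limit is therefore $\varphi$,
and Eq.~(\ref{molten}) follows.

Finally, $p_{i,j}=e^{-\beta\varepsilon_{i,j}}Z_{\rm in}Z_{\rm out}/Z(N)$. The
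bases outside $[i,j]$, joined together, form an ordinary chain with
independent energies. Apply Eq.~(\ref{sample}) to all three partition
functions. The three $P$'s combine into $\lambda^{-2}$ times a bounded number
of factors $K^{\pm1}$. This leaves
\[
p_{i,j}=\left[\frac{(j-i)(N-j+i)}{N}\right]^{-3/2}\frac{X}{\Theta_N},
\qquad X=\cO(1),\quad \ln X=\cO(1).
\]
Taking the logarithm shows that $\Delta F$ has bounded variance. Jensen's
inequality gives the lower bound in Eq.~(\ref{moments}). For the upper bound,
use this formula when $\Theta_N\ge\frac12$. Otherwise use $p_{i,j}\le1$, and
choose $r$ with $cr\ge3n/2$.

Apart from moment bounds on $\xi$, the Gaussian law entered only through the
overshoot in (c). For bounded independent, identically distributed energies,
let $\sigma$ be $\beta$ times the width of their range. Then jumps $d>2$ cannot
occur at small $\sigma$. So Eqs.~(\ref{molten})--(\ref{moments}) hold for such
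energies too, including the two-valued model of Ref.~\cite{bh2}.

\head{Low temperature behavior:}
We return to Gaussian energies at arbitrary $T$. The mechanism is that of
Ref.~\cite{bh1}, which in turn follows Ref.~\cite{tang}: an exceptionally
strong stem of logarithmic length outweighs the entropy of a pinch. We arrange
the stems so that choosing the best one does not bias the rest of the
molecule. No molten ansatz is then needed.

Let $N=2n+2\ell$. For $0\le b<m\equiv\lfloor N/2\ell\rfloor$, let stem $b$
consist of the pairs $(b\ell+i,\,N/2+b\ell+\ell+1-i)$ with $1\le i\le\ell$.
Each stem leaves $n$ bases inside and $n$ outside, and all pairs of the other
stems cross it. The partition functions inside and outside any stem are
therefore independent of all the stem energies. Keeping only structures that
contain the best stem, we get
\begin{equation}\label{stem}
\Phi(2n+2\ell)\ge2\Phi(n)-\beta\avereps\,\ell
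+\sigma\sqrt{2\ell\ln m}\,[1+o(1)].
\end{equation}
The last term is the mean of the largest of $m\to\infty$ independent centered
Gaussians of variance $\sigma^2\ell$.

Let $G(N)=N\varphi-\Phi(N)\ge0$, and take $\ell=\lceil x\ln n\rceil$.
Equation~(\ref{stem}) becomes
\[
2G(n)\ge G(2n+2\ell)
+\big[\sigma\sqrt{2x}-(\beta\avereps+2\varphi)x+o(1)\big]\ln n .
\]
Here $\beta\avereps+2\varphi>0$, because $2\varphi\ge\Phi(2)>-\beta\avereps$.
Dividing by $\ln n$, taking the lower limit and optimizing over $x$, we find
\begin{equation}\label{lowG}
\liminf_{N\to\infty}\frac{G(N)}{\ln N}\ge\frac{\beta D}{2(\avereps-2f)} .
\end{equation}

To bound the pinch itself, we need an upper bound on the increments of $\Phi$.
Shearer's inequality~\cite{shearer} states that if each coordinate of a
discrete random vector lies in at least $k$ sets of a family, then $k$ times
its entropy is at most the sum of the entropies of its projections on these
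sets. Take the thermal distribution of $S$, and delete base $i$ together with
its pair. Each possible pair survives $N-2$ of the $N$ deletions. The Gibbs
variational principle then gives $\sum_i\ln Z^{(i)}\ge(N-2)\ln Z(N)$, where
$Z^{(i)}$ omits base $i$. Averaging yields
$\Phi(N)-\Phi(N-1)\le2\Phi(N)/N\le2\varphi$. Thus
$\Phi(N/2-1)\le\Phi(n)+2\varphi\ell$. Inserting this and Eq.~(\ref{stem}) into
Eq.~(\ref{pinchdef}), and optimizing as before, we obtain
\begin{equation}\label{lowF}
\liminf_{N\to\infty}\frac{\overline{\Delta F}}{\ln N}\ge
\frac{D}{2(\avereps-4f)} .
\end{equation}

The quantity $Z^{1/\beta}$ decreases with $\beta$, and
$\overline{Z(N)}\le\lambda^N$. Hence $-f\le\beta_0^{-1}\ln\lambda(\beta_0)$ for
all $\beta\ge\beta_0$. The right side of Eq.~(\ref{lowF}) therefore stays
bounded away from zero as $T\to0$, whereas the molten value $\frac32k_BT$
vanishes. Likewise the right side of Eq.~(\ref{lowG}) diverges, whereas
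Eq.~(\ref{molten}) would make the left side $\frac32$.

Define $T_g$ as the infimum of the temperatures above which
Eq.~(\ref{molten}) always holds. We have shown that $0<T_g<\infty$. For
$\avereps=0$, the choice $\beta_0=2/\sqrt D$ gives
$-f\le\frac12\sqrt D\ln(1+2e)<0.94\sqrt D$. Equation~(\ref{lowG}) then implies
$k_BT_g\ge0.17\sqrt D$, consistent with the numerical estimate
$0.53\sqrt D$~\cite{bwb}.

Rare stems also leave a trace in the molten phase. Suppose that
Eq.~(\ref{molten}) holds. Take one stem with $\ell=\lceil\ln N\rceil$, and
lower each of its energies by $x\,k_BT$. The resulting average $\Phi_x$ of
$\ln Z$ is convex in $x$. Keeping only the structures that contain this stem
and using Eq.~(\ref{molten}) gives $\Phi_x-\Phi_0\ge(x-C)\ell$, where $C$ now
depends on $T$. For a fixed $x\ge2C$ we thus have
$\partial_x\Phi_x\ge\ell/2$. So some pair $(i,j)$ of the stem has mean pairing
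probability at least $\frac12$ in the shifted ensemble.

The density of this ensemble relative to the original one has second moment
$e^{\ell x^2/\sigma^2}$. The Jensen and Cauchy--Schwarz inequalities then give,
for every power $n\ge1$,
\[
\overline{p_{i,j}^{\,n}}\ge\overline{p_{i,j}^{\,2n}}
\ge4^{-n}e^{-\ell x^2/\sigma^2}.
\]
Here $j-i\simeq N/2$, and the right side decays as a power of $N$ that does not
depend on $n$. The exponent $3n/2$, used for the molten phase in
Ref.~\cite{bwb}, therefore cannot hold for all $n$ at any one such
temperature. The dependence of $T_n$ on $n$ in Eq.~(\ref{moments}) is
unavoidable.

\head{Conclusions:}
We proved that random RNA with independent Gaussian pairing energies is molten
at high temperature. By Eq.~(\ref{sample}), the disorder in a long molecule
enters $Z$ in three ways: through the open-chain factor $P_{[1,N]}$, through
one factor $K'$ of order unity, and through the constant $\overline\kappa$ that
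renormalizes the diffusion of the height. The exponent $3/2$ is unchanged. The
same model cannot be molten at low temperature, so both halves of the argument
of Bundschuh and Hwa now hold rigorously within one model.

Several questions remain. We have not estimated $T_0$, shown that there is only
one transition, or shown that $f$ is singular there. The proof uses
independence of the energies and does not cover four-letter sequences.
Finally, Eq.~(\ref{lowF}) does not decide whether the energy scale of the glass
grows as $\ln N$~\cite{bh2}, as $\ln^2N$~\cite{huitang}, or as a power of
$N$~\cite{kmm}.

\end{document}
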